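\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\row}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}

\title[Weakly guessable functions]
{A Short Proof of the Characterisation of Weakly Guessable Functions on a Semiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Angluin-style learner builds weighted automata out of rows of the Hankel
matrix of its target. Daviaud and Johnson call the target \emph{weakly
guessable} if the linear equations behind this construction can be solved
exactly on some finite set of rows. They prove that, over any semiring, this is
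equivalent to being computed by a literal automaton, to having a finite
generating set of rows, and to a weak ascending chain condition. We give a
short, self-contained proof of their theorem in full generality. It consists of
one matrix identity, proved by a one-line induction, and a cycle of four
implications. The literal automaton is obtained directly from the chain
condition, so no automaton has to be converted into another.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a device returns a value for every sequence of inputs, and that you
must model it without opening it. The only configurations you can name are those
reached by feeding it some input. Can finitely many of them serve as the states
of an exact model? This note concerns the answer for automata weighted in a
semiring.

\subsubsection*{\textbf{Learning weighted automata:}}
Angluin's $L^*$-algorithm~\cite{A87} learns a regular language from queries,
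using rows of a table of observations as states. The method extends to weights in
a field~\cite{BV96} and in a principal ideal domain~\cite{HKRS20}, but it can fail
over the non-negative integers~\cite{HKRS20}. Further conditions for its
termination are studied in~\cite{BLS26}. Daviaud and Johnson~\cite{DJ25} ask, for
an individual function, whether suitable rows exist at all. Their main
result~\cite[Theorem~3.6]{DJ25}, restated as Theorem~\ref{thm:main} below, gives
four equivalent forms of this property over an arbitrary semiring.

\subsubsection*{\textbf{Earlier work:}}
The tools we use are classical. Turning a finitely generated shift-stable
semimodule into an automaton, and conversely, goes back to Sch\"utzenberger and
Fliess~\cite{S61,F74}; see~\cite[Section~2.4]{DE08} for an account. Automata whose
states form a prefix-closed set of words occur in minimisation over
fields~\cite[Chapter~2]{BR11}, as the prefixial automata of Denis, Esposito and
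Habrard~\cite{DE08,DEH06}, and in the hypotheses of~\cite{HKRS20}. The automaton we
build is of this familiar kind. In particular, for stochastic languages, Denis and
Esposito~\cite{DE08} already relate finite generation by residuals to prefixial
residual automata. Identities like our Lemma~\ref{lem:key} are also known:
see~\cite[Section~4]{K20} over fields, and~\cite[Section~5]{HKRS20} for a
one-letter instance. The chain of words of bounded length and the compactness
argument for the chain condition are taken from~\cite{DJ25}.

\subsubsection*{\textbf{Contributions:}}
What is new here is the arrangement of the proof. The only earlier proof of the
full theorem that we know is that of~\cite{DJ25}.\footnote{We have seen only
excerpts of the recent preprint~\cite{BLS26}.} It starts from a solution of the
learner's equations, enlarges the set of states to be prefix-closed, and
transports the coefficients to the larger set by a four-case definition, one case
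of which is recursive. It also relies on two lemmas about closed sets and on both
directions of a Fliess-type theorem~\cite[Lemmas~2.4 and~2.9,
Theorem~2.12]{DJ25}. Three changes remove this work.
\begin{itemize}
\item We build the literal automaton from the \emph{chain condition}. This
supplies a prefix-closed set of states and all the required coefficients at once,
so there is nothing to enlarge or transport.
\item We follow a \emph{whole row} of the Hankel matrix as a word is read. A single
identity then shows both that a closed set of rows is generating and that its
automaton is correct. These are separate inductions in~\cite{DJ25}, and neither
follows from the statement of the other.
\item We read a generating set of rows off a literal automaton by splitting one
matrix product, with no appeal to a Fliess-type theorem.
\end{itemize}
The proof uses no result from the literature.

\subsubsection*{\textbf{Structure of the paper:}}
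Section~\ref{sec:prelim} fixes notation and proves the identity.
Section~\ref{sec:guessable} proves the theorem and records what the argument says
about sets of states. Section~\ref{sec:conclusion} concludes, and
Appendix~\ref{sec:dual} deduces the version for columns.

\section{Weighted automata and Hankel matrices}\label{sec:prelim}

Throughout, $\Sigma$ is a finite alphabet, $\varepsilon$ is the empty word, and
$(S,\oplus,\otimes,0_S,1_S)$ is a semiring, not necessarily commutative, with
$0_S\neq 1_S$.\footnote{If $0_S=1_S$ there is only one function $\Sigma^*\to S$,
and Theorem~\ref{thm:main} is trivial once the one-state automaton is counted as
literal.} All matrix products below sum over a finite index set, so they are
defined and associative. We write $\ul e_q$ for the row vector with entry $1_S$ at
$q$ and $0_S$ elsewhere.

\subsection{Weighted automata}

\begin{defi}
A \emph{weighted automaton} with finite state set $P$ consists of a row vector
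$\ul\alpha\in S^P$, matrices $M(a)\in S^{P\times P}$ for $a\in\Sigma$, and a column
vector $\ul\eta\in S^P$. Put $M(a_1\cdots a_k)=M(a_1)\cdots M(a_k)$, so that
$M(\varepsilon)$ is the identity matrix. The automaton \emph{computes} the function
$u\mapsto\ul\alpha M(u)\ul\eta$.
\end{defi}

A state $p$ is \emph{initial}, with weight $\ul\alpha_p$, if $\ul\alpha_p\neq0_S$.
Each non-zero entry $M(a)_{p,q}$ is the weight of a \emph{transition} from $p$ to
$q$ labelled by $a$, and a \emph{run} is a path of transitions. Thus $M(u)_{p,q}$ is
the sum, over the runs from $p$ to $q$ labelled by $u$, of the ordered products of
their transition weights.

\subsection{The equations of the learner}

Fix any function $f:\Sigma^*\to S$.

\subsubsection*{\textbf{Hankel matrix:}}
The \emph{Hankel matrix} of $f$ has entry $f(uv)$ in position
$(u,v)\in\Sigma^*\times\Sigma^*$. Its row indexed by $u$ is written $\row u$, and
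from now on the \emph{rows of $f$} are the vectors $\row u$. The \emph{shift} of
$\ul x\in S^{\Sigma^*}$ by a word $v$ is given by $(\ul x\cdot v)_w=\ul x_{vw}$, so
that $\row u\cdot v=\row{uv}$.

The \emph{left-semimodule generated} by some vectors is the set of their finite
linear combinations with scalars on the left. A set of rows of $f$ is
\emph{row-generating} if the left-semimodule it generates contains every row of
$f$. A set of words is row-generating if its set of rows is.

\subsubsection*{\textbf{Hankel automata:}}
Let $W$ be a finite non-empty set of words, and let $H\in S^{W\times\Sigma^*}$ be
the matrix with rows $\row w$, $w\in W$. Let $H\cdot a$ be the matrix of shifted
rows $\row{wa}$, $w\in W$. Consider the following system, whose unknowns are a row
vector $\ul\alpha\in S^W$ and matrices $M(a)\in S^{W\times W}$:
\begin{equation}\label{eq:star}
\ul\alpha H=\row\varepsilon,\qquad M(a)H=H\cdot a\quad\text{for all }a\in\Sigma.
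\tag{$*$}
\end{equation}
It has a solution exactly when $\row\varepsilon$ and all the $\row{wa}$ are
left-linear combinations of the rows of $H$. Each solution gives an automaton with
state set $W$, on taking $\ul\eta=(f(w))_{w\in W}$, the column of $H$ indexed by
$\varepsilon$.

If $Q$ is a finite non-empty set of rows of $f$, and $W$ consists of one word for
each row in $Q$, then the set of solutions of~\eqref{eq:star} is denoted by
$\Lambda_Q$ and the resulting automata are called \emph{Hankel automata}. These are
the notions of~\cite{DJ25}, written in matrix form.

\begin{lem}\label{lem:key}
Every solution of~\eqref{eq:star} satisfies
\[
\ul\alpha M(u)H=\row u\qquad\text{for all }u\in\Sigma^*.
\]
In particular, $W$ is row-generating and the automaton $(\ul\alpha,M,\ul\eta)$
computes $f$.
\end{lem}

\begin{proof}
The case $u=\varepsilon$ is part of~\eqref{eq:star}. Shifting only re-indexes
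columns, so it commutes with multiplication on the left, and by induction
\[
\ul\alpha M(u)M(a)H=\ul\alpha M(u)(H\cdot a)=(\ul\alpha M(u)H)\cdot a
=\row u\cdot a=\row{ua}.
\]
The identity expresses $\row u$ as a left-linear combination of the rows of $H$,
and its entry in column $\varepsilon$ reads $\ul\alpha M(u)\ul\eta=f(u)$.
\end{proof}

\section{Weakly guessable functions}\label{sec:guessable}

\subsection{The characterisation}

The next three definitions are due to Daviaud and Johnson.

\begin{defi}
The function $f$ is \emph{weakly guessable} if $\Lambda_Q\neq\emptyset$ for some
finite non-empty set $Q$ of rows of $f$.
\end{defi}

\begin{defi}
A weighted automaton is \emph{literal} if it has exactly one initial state, whose
weight is $1_S$, and there is a bijection $\sigma$ from its states to a
prefix-closed set of words with the following property. For every state $q$,
exactly one run from the initial state is labelled by $\sigma(q)$; this run ends in
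$q$, and all its transitions have weight $1_S$.
\end{defi}

\begin{defi}
Call a chain $X_0\subseteq X_1\subseteq\cdots$ of left-semimodules
\emph{exhaustive} if each $X_i$ is generated by finitely many rows of $f$ and each
row of $f$ lies in some $X_i$. The function $f$ satisfies the \emph{weak ascending
chain condition} if every exhaustive chain is eventually constant.
\end{defi}

\begin{thm}[{Daviaud and Johnson~\cite[Theorem~3.6]{DJ25}}]\label{thm:main}
For every function $f:\Sigma^*\to S$, the following are equivalent:
\begin{enumerate}
\item $f$ is weakly guessable;
\item $f$ is computed by a literal automaton;
\item some finite set of rows of $f$ is row-generating;
\item $f$ satisfies the weak ascending chain condition.
\end{enumerate}
\end{thm}

\begin{proof}
(1.\ implies 4.) Let $\Lambda_Q\neq\emptyset$. By Lemma~\ref{lem:key}, $Q$ is
row-generating. In an exhaustive chain, some $X_n$ contains the finite set $Q$.
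It then contains every row of $f$, and hence every $X_m$.

\smallskip
(4.\ implies 2.) Let $X_i$ be generated by the rows $\row u$ with $|u|\le i$. This
chain is exhaustive, so $X_{n+1}=X_n$ for some $n$. Let $W$ be the set of words of
length at most $n$. Each $\row{wa}$ with $w\in W$ and $a\in\Sigma$ lies in
$X_{n+1}=X_n$, so it equals $\ul c\,H$ for some $\ul c\in S^W$. Make such a $\ul c$
the row of $M(a)$ indexed by $w$, choosing $\ul c=\ul e_{wa}$ whenever $wa\in W$.
Together with $\ul\alpha=\ul e_\varepsilon$ this solves~\eqref{eq:star}, so by
Lemma~\ref{lem:key} the resulting automaton computes $f$. Whenever $wa\in W$, the
only transition from $w$ labelled by $a$ goes to $wa$ and has weight $1_S$. As $W$
is prefix-closed, the automaton is literal, with $\sigma$ the identity.

\smallskip
(2.\ implies 3.) Let $(\ul\alpha,M,\ul\eta)$ be a literal automaton computing $f$.
The condition on runs gives $\ul\alpha M(\sigma(q))=\ul e_q$ for each state $q$,
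and so $f(\sigma(q)v)=(M(v)\ul\eta)_q$. Hence, for all words $u$ and $v$,
\[
f(uv)=\bigl(\ul\alpha M(u)\bigr)\bigl(M(v)\ul\eta\bigr)
=\bigoplus_q\,(\ul\alpha M(u))_q\otimes f(\sigma(q)v).
\]
The coefficients do not depend on $v$, so the rows $\row{\sigma(q)}$ are
row-generating.

\smallskip
(3.\ implies 1.) Let $Q$ be a finite row-generating set of rows, with
$\row\varepsilon$ added if it is empty. The right-hand sides of~\eqref{eq:star}
consist of rows of $f$, so $\Lambda_Q\neq\emptyset$.
\end{proof}

\begin{exa}
Take the running example of~\cite{DJ25}. Here $S=(\mathbb N\cup\{-\infty\},\max,+)$,
$\Sigma=\{a,b\}$, $f(\varepsilon)=-\infty$, and $f(w)$ counts the occurrences in
$w\neq\varepsilon$ of its first letter. We have $\row{aa}=1\otimes\row a$,
$\row{ab}=\row a$, $\row{ba}=\row b$ and $\row{bb}=1\otimes\row b$, so $X_2=X_1$.
The proof gives a literal automaton with states $\varepsilon,a,b$ and final weights
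$-\infty,1,1$. The four equations are its four loops.
\end{exa}

\subsection{Choosing the states}

Taking all words up to a given length keeps the proof short, but it may use more
states than necessary, and different states may have the same row. The proof
in~\cite{DJ25} aims at a Hankel automaton, whose states are distinct rows. The
following corollary, which is not needed for the theorem, shows that our argument
loses nothing in either respect.

\begin{cor}\label{cor:states}
A finite non-empty set of words is the image of $\sigma$ for some literal automaton
computing $f$ if and only if it is prefix-closed and row-generating. Moreover,
every weakly guessable function is computed by a literal Hankel automaton.
\end{cor}

\begin{proof}
Necessity was shown in (2.\ implies 3.). The construction in (4.\ implies 2.) uses
only that $W$ is finite, non-empty and prefix-closed, and that each $\row{wa}$ is a
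left-linear combination of the rows of $H$. This gives sufficiency.

For the last claim, call a word \emph{reduced} if it is the least word having its
row, in the length-lexicographic order. Prefixes of reduced words are reduced,
since $u'<u$ and $\row{u'}=\row u$ imply $u'v<uv$ and $\row{u'v}=\row{uv}$. Apply
the construction to the set of prefixes of the reduced words of a finite non-empty
row-generating set of rows. These prefixes have pairwise distinct rows, so the
result is a Hankel automaton.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

The characterisation of weakly guessable functions rests on the identity
$\ul\alpha M(u)H=\row u$ and on the freedom to express a row already in $H$ by a
unit vector. By Corollary~\ref{cor:states}, the least number of states of a literal
automaton for $f$ is the least size of a non-empty prefix-closed row-generating
set. Like the original proof, ours only establishes existence: it does not tell a
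learner when the chain has stopped growing. It also leaves untouched the question,
raised in~\cite{DJ25}, of whether their classes of guessable and strongly guessable
functions coincide.

\appendix

\section{The dual statement for columns}\label{sec:dual}

Write $[v]$ for the column of the Hankel matrix of $f$ indexed by $v$. The function
$f$ is \emph{weakly co-guessable} if there is a finite non-empty set $T$ of columns
such that $[\varepsilon]$, and every $[av]$ with $a\in\Sigma$ and $[v]\in T$, is a
right-linear combination of $T$. \emph{Column-generating} sets and the \emph{weak
co-ascending chain condition} are defined like their counterparts for rows, using
columns and scalars on the right. The \emph{mirror} of an automaton is obtained by
transposing its matrices and exchanging its two vectors. An automaton is
\emph{co-literal} if its mirror is literal.

\begin{thm}[{\cite[Theorem~3.9]{DJ25}}]
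For every function $f:\Sigma^*\to S$, the following are equivalent:
\begin{enumerate}
\item $f$ is weakly co-guessable;
\item $f$ is computed by a co-literal automaton;
\item some finite set of columns of its Hankel matrix is column-generating;
\item $f$ satisfies the weak co-ascending chain condition.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\bar w$ be the reversal of a word $w$, and let $S^{\rm op}$ be $S$ with the
order of multiplication reversed. Define $g:\Sigma^*\to S^{\rm op}$ by
$g(w)=f(\bar w)$. Since $f(uv)=g(\bar v\,\bar u)$, re-indexing entries by reversal
sends the column $[v]$ of $f$ to the row $\row{\bar v}$ of $g$, and $[av]$ to
$\row{\bar va}$. It also sends right-linear combinations over $S$ to left-linear
combinations over $S^{\rm op}$. Reversing runs shows that an automaton computes $f$
over $S$ exactly when its mirror computes $g$ over $S^{\rm op}$. The four
assertions are therefore those of Theorem~\ref{thm:main} for $g$.
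\end{proof}

\end{document}
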